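\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tto}{\dashrightarrow}

\title{Pointed K3 surfaces and projections of Mukai varieties}
\author{Claude}
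\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F_{g,n}$ be the moduli space of $n$-pointed K3 surfaces of genus $g$. For every $3\le g\le 10$ we determine the values of $n$ for which $\F_{g,n}$ is unirational: they are exactly those below the bound at which Ma constructed a canonical form from a Borcherds product. This closes the gaps that remained in genus $5,7,8,9$ and $10$. To do so, we project the Mukai variety from one of the marked points and study the linear relations among the others, one osculating order at a time. Outside genus $9$, all the spaces in these gaps turn out to be rational.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F_g$ be the moduli space of complex K3 surfaces with a primitive polarization of degree $2g-2$, and let $\F_{g,n}$ be the moduli space of such surfaces with $n$ ordered marked points. The variety $\F_{g,n}$ is irreducible of dimension $19+2n$. While $\F_g$ is of general type for $g\geq 63$ \cite{GHS}, in low genus the general K3 surface has an explicit projective model, and $\F_g$ is unirational. In that range the birational type of $\F_{g,n}$ changes as $n$ grows, and several authors have worked on locating the transition (\cite{FV,Barros,BM,Ma}).

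Let us now fix $3\le g\le 10$. Farkas and Verra deduced from Mukai's models \cite{Mukai} that $\F_{g,n}$ is unirational for $n\le g+1$ \cite[Thm.~5.1]{FV}. In the opposite direction, Ma used a Borcherds product to show that $\F_{g,n}$ has nonnegative Kodaira dimension for $n\geq N(g)$, where $N(g)$ is given below \cite{Ma}. The last row of the table is the largest $n$ for which unirationality is obtained in \cite{FV,Ma}.
\[
\begin{array}{c|cccccccc}
g&3&4&5&6&7&8&9&10\\ \hline
N(g)&35&30&21&23&16&15&14&14\\
\text{unirational for } n\le&34&29&18&22&8&9&10&11
\end{array}
\]
Ma also proved that $\F_{7,n}$ is uniruled for $n\le 14$. These results locate the transition for $g=3,4,6$. In the other five genera they leave open the unirationality of nineteen spaces, and the Kodaira dimension of thirteen of them.

The purpose of this paper is to settle all these cases.

\begin{thmx}\label{th:A}
Let $3\le g\le 10$ and $n\geq1$. Then $\F_{g,n}$ is unirational if and only if $n<N(g)$. In particular, the spaces
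\[
\F_{5,20},\qquad \F_{7,15},\qquad \F_{8,14},\qquad \F_{9,13},\qquad \F_{10,13}
\]
are unirational.
\end{thmx}

In each of these five genera, the general K3 surface is a section of a homogeneous variety $X$ by a linear space $\P^{m-1}$, where $m$ is the number in the last row of the table. Up to $m$ marked points can be chosen freely on $X$. Beyond that, the points must satisfy linear relations. We project $X$ from the last marked point and solve these relations in stages.

For $g=5,7,8$ this gives a single linear problem. The projected surface lies on a six-dimensional cone, with vertex a line, over the second Veronese image of $\P^4$, over $\P^4$, or over $\Gr(2,4)$ respectively. On this cone it is cut out by sections of a vector bundle.

\begin{proposition}\label{prop:intro}
For $g=5,7,8$, the projected K3 surfaces form a family in this cone, parametrized by an open subset of $\P^{79}$, $\P^{59}$ and $\Gr(2,28)$ respectively. The members passing through $N(g)-2$ general points form a dense open subset of a $\P^3$ if $g=5,7$. There is exactly one such member if $g=8$.
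\end{proposition}

We derive this interpolation property from Ma's theorem. Since $\F_{g,N(g)}$ is not uniruled, the surface cannot move once one more point is fixed, and this forces the previous points to impose independent conditions.

For $g=10$ we obtain a sequence of linear problems. For $g=9$ one quadratic equation remains, and we solve it with tridiagonal matrices. Except in this last case, the construction also describes the quotient by the group of symmetries.

\begin{thmx}\label{th:B}
The space $\F_{g,n}$ is rational in each of the following cases:
\[
\begin{array}{ll}
g=5,\ \ 18\le n\le 20;\qquad & g=7,\ \ 8\le n\le 15;\\
g=8,\ \ 9\le n\le 14; & g=10,\ \ 11\le n\le 13.
\end{array}
\]
\end{thmx}

We make no claim about rationality in genus $9$. Genus $2$, where the model is of a different kind, is not considered.

\begin{notation}
We work over $\C$, and $\P(V)$ is the space of lines in $V$. For $X\subset\P(V)$, we write $\widehat X\subset V$ for the affine cone with the origin removed. An \emph{affine bundle} is a torsor under a vector bundle; it is locally trivial in the Zariski topology. The symbol $\sim$ denotes birational equivalence.
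\end{notation}

\section{Moduli of pointed K3 surfaces}\label{sec:moduli}

In this section we collect the results from the literature that we will use. From now on $g\in\{5,7,8,9,10\}$ and $N=N(g)$.

\subsection{The Mukai models}
Let $G$ and $V$ be the group and the irreducible representation in the following table, and let $X\subset\P(V)$ be the closed orbit. We have $\dim V=N$, and we set $m=N-\dim X+2$.
\[
\begin{array}{c|cccccc}
g&G&V&X&\dim X&N&m\\ \hline
5&\mathrm{SL}_6&\Sym^2\C^6&v_2(\P^5)&5&21&18\\
7&\mathrm{Spin}_{10}&\text{half-spin}&\text{spinor variety}&10&16&8\\
8&\mathrm{SL}_6&\wedge^2\C^6&\Gr(2,6)&8&15&9\\
9&\mathrm{Sp}_6&\wedge^3_0\C^6&\mathrm{LG}(3,6)&6&14&10\\
10&G_2&\text{adjoint}&\text{adjoint variety}&5&14&11
\end{array}
\]
For $\Lambda\in\Gr(m,V)$, let $S_\Lambda=X\cap\P(\Lambda)$. We polarize it by the ample generator $H$ of $\Pic(X)$.

\begin{theorem}[Mukai \cite{Mukai}]\label{th:mukai}
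There is a dense $G$-invariant open subset $\Gr^\circ\subset\Gr(m,V)$ over which $S_\Lambda$ is a smooth K3 surface of genus $g$ spanning $\P(\Lambda)$, and such that the map $\Gr^\circ\to\F_g$ is dominant and its nonempty fibers are $G$-orbits.
\end{theorem}

For $g=5$ this is the classical description by nets of quadrics in $\P^5$. A very general $S_\Lambda$ has Picard group $\mathbb ZH$ and no nontrivial automorphisms \cite[Cor.~15.2.12]{Huybrechts}. We shrink $\Gr^\circ$ so that none of its members has nontrivial polarized automorphisms. Then \emph{every isomorphism of polarized surfaces between members of $\Gr^\circ$ is induced by an element of $G$.}

We fix a point $o=\P(V_0)\in X$, which will always be the last marked point. Since $X$ is homogeneous, a general $\Lambda$ containing $V_0$ belongs to $\Gr^\circ$, and $(S_\Lambda,o)$ is a general point of $\F_{g,1}$.

\subsection{The Kodaira dimension}

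\begin{theorem}[Ma {\cite[Thm.~1.3]{Ma}}]\label{th:ma}
For every $3\le g\le10$ and $n\geq N(g)$, the space $\F_{g,n}$ has nonnegative Kodaira dimension. For $g=3,4,6$, the space $\F_{g,N(g)-1}$ is unirational.
\end{theorem}

The forgetful maps $\F_{g,n}\to\F_{g,n-1}$ are dominant. Hence Theorem \ref{th:A} follows from Theorem \ref{th:B}, proved in Sections \ref{sec:projection} and \ref{sec:g10}, and from the unirationality of $\F_{9,13}$, proved in Section \ref{sec:g9}.

\subsection{Birational quotients}\label{sec:quotients}
Let a linear algebraic group $\Gamma$ act on an irreducible variety $B$. We write $B/\Gamma$ for a model of the field of invariants. We will use the following facts, for which we refer to \cite{CTS}.
\begin{enumerate}
\item A dominant map from $B$ whose general fibers are orbits identifies its target birationally with $B/\Gamma$.
\item If the action is generically free, then $B\tto B/\Gamma$ is generically a $\Gamma$-torsor. If moreover $\Gamma=\GL_2$, this torsor is generically trivial.
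\item (No-name lemma.) If the action is generically free and $\mathcal E\to B$ is an equivariant vector or affine bundle of rank $e$, then $\mathcal E/\Gamma\sim B/\Gamma\times\A^e$. An equivariant vector bundle is generically spanned by invariant rational sections.
\end{enumerate}

\section{A linear projection in genus $5$, $7$ and $8$}\label{sec:projection}

In this section $g\in\{5,7,8\}$. We describe the projection of $S_\Lambda$ from $o$ as a zero locus, and then count the conditions imposed by general points.

\subsection{The osculating filtration}
There is a decomposition
\[
V=V_0\oplus V_1\oplus V_2,\qquad V_1=A\otimes U',
\]
in which $\P(V_0\oplus V_1)$ is the tangent space to $X$ at $o$. The projection from this tangent space maps $X$ onto a fourfold $X'\subset\P(V_2)$. We list these data, together with a subspace $K_x\subset U'$ for each $x\in\widehat X'$ and a subspace $\mathfrak n\subset\Hom(V_2,U')$.

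\begin{itemize}
\item For $g=5$, write $\C^6=A\oplus U$ with $\dim A=1$. Then $V_0=\Sym^2A$, $U'=U$ and $V_2=\Sym^2U$. The points of $\widehat X'$ are the squares $x=w^2$, and $K_x=\C w$. The space $\mathfrak n$ consists of the contractions with elements of $U^*$.
\item For $g=7$, let $\dim U=5$ and $A=\C$. Then $V_i=\wedge^{2i}U$ and $U'=\wedge^2U$. We have $X'=\P(V_2)$. Each $x\in\widehat X'$ spans $\wedge^4U_x$ for a hyperplane $U_x\subset U$, and $K_x=\wedge^2U_x$. The space $\mathfrak n$ consists of the contractions with elements of $\wedge^2U^*$.
\item For $g=8$, write $\C^6=A\oplus U$ with $\dim A=2$. Then $V_0=\wedge^2A$, $U'=U$ and $V_2=\wedge^2U$. We have $X'=\Gr(2,U)$, and $K_x$ is the plane defined by $x$. The space $\mathfrak n$ consists of the contractions with elements of $U^*$.
\end{itemize}

In all cases $\dim V_2=m-3$, $\dim\mathfrak n=\dim U'$, and $\nu(x)\in K_x$ for $\nu\in\mathfrak n$ and $x\in\widehat X'$. Let $\alpha=\dim A$ and $r=\dim U'/K_x$. Thus $(\alpha,r)=(1,4)$ for $g=5,7$, and $(\alpha,r)=(2,2)$ for $g=8$.

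\begin{lemma}\label{lem:filtration}
\begin{enumerate}
\item The projection $V\to V/V_0=V_1\oplus V_2$ maps the open subset of $\widehat X$ where the last component is nonzero isomorphically onto
\[
\{(u,x)\mid x\in\widehat X',\ u\in A\otimes K_x\}.
\]
Every remaining point of $X\setminus\{o\}$ is joined to $o$ by a line in $X$.
\item The group generated by the scalars and the stabilizer of $o$ in $G$ acts on $V/V_0$ as the group of all maps
\[
(u,x)\mapsto\big((\gamma\otimes h)(u+\nu(x)),\ \lambda\, hx\big),
\]
with $\gamma\in\GL(A)$, $h\in\GL(U)$, $\lambda\in\C^*$ and $\nu\in A\otimes\mathfrak n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g=5,8$, a point of $X$ is an $\alpha$-dimensional subspace of $A\oplus U$. Its last component $x$ is nonzero exactly when it does not meet $A$. In that case it is the graph of an arbitrary linear map $K_x\to A$, and this gives (1). The stabilizer of $o$ consists of block triangular matrices, and this gives (2).

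For $g=7$, the vector $(t,u,x)$ is a pure spinor if and only if $2tx=u\wedge u$ and the contraction of $u$ with $x\in\wedge^4U\cong U^*$ vanishes (see \cite{MukaiSym}). If $x\neq0$, the second condition says that $u\in\wedge^2U_x$, and the first one determines $t$. If $x=0$, then $t$ is arbitrary. Up to scalars, the stabilizer of $o$ is generated by $\GL(U)$ and the exponentials of the contractions with $\wedge^2U^*$.
\end{proof}

\subsection{A vector bundle on a cone}
Let $Y=V_2\oplus\C^2$, of dimension $m-1$, and let $\pi:Y\to V_2$ be the projection. Consider the cone over $X'$ with its vertex removed,
\[
D=\{[y]\in\P(Y)\mid \pi(y)\in\widehat X'\}.
\]
Let $E$ be the rank $r$ vector bundle on $D$ with fiber $\Hom(\C y,\,U'/K_{\pi(y)})$ at $[y]$. A linear map $Y\to U'$ defines a section of $E$, and the maps in $\mathfrak n\circ\pi$ define the zero section. We set
\[
W=\Hom(Y,U')/(\mathfrak n\circ\pi).
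\]
Its dimension $(m-2)\dim U'$ equals $80$, $60$ and $28$ for $g=5,7,8$. In all three cases,
\begin{equation}\label{eq:dimW}
\dim W=r(N-1).
\end{equation}

Let $\Gamma$ be the group of pairs $(\varphi,h)\in\GL(Y)\times\GL(U)$ such that $\pi\varphi$ is proportional to $h\pi$. It acts on $D$, $E$ and $W$. Its quotient $\overline\Gamma$ by the pairs of scalars acts on $D$ and on $\Gr(\alpha,W)$.

For $\sigma\in\Gr(\alpha,W)$, let $D(\sigma)\subset D$ be the common zero locus of the elements of $\sigma$. Choose $M\in A\otimes\Hom(Y,U')=\Hom(Y,V_1)$ such that the induced map $A^*\to W$ has image $\sigma$, and set
\[
\Lambda_M=V_0\oplus\{(My,\pi y)\mid y\in Y\}.
\]
By Lemma \ref{lem:filtration}(2), another choice of $M$ changes $\Lambda_M$ by an element of $G$ fixing $o$. Every $m$-dimensional $\Lambda\supset V_0$ that surjects onto $V_2$ has the form $\Lambda_M$. We call $\sigma$ \emph{admissible} if $\Lambda_M\in\Gr^\circ$. This is a nonempty open condition. For admissible $\sigma$, Lemma \ref{lem:filtration}(1) shows that the projection from $o$ identifies a dense open subset of $S_{\Lambda_M}$ with $D(\sigma)$. In particular $D(\sigma)$ is an irreducible surface spanning $\P(Y)$.

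We define the irreducible variety
\[
J_k=\{(\sigma,y_1,\dots,y_k)\mid \sigma\text{ admissible},\ y_i\in D(\sigma)\}.
\]

\begin{lemma}\label{lem:orbits}
The map $J_k\to\F_{g,k+1}$ that sends $(\sigma,y_1,\dots,y_k)$ to $(S_{\Lambda_M},y_1,\dots,y_k,o)$ is dominant, and its nonempty fibers are $\overline\Gamma$-orbits.
\end{lemma}

\begin{proof}
Dominance follows from the discussion above. By Section \ref{sec:moduli}, two points have the same image if and only if an element of $G$ fixing $o$ carries $\Lambda_M$ to $\Lambda_{M'}$ and matches the marked points. In the notation of Lemma \ref{lem:filtration}(2), this means that some $\varphi\in\GL(Y)$ satisfies
\[
\pi\varphi=\lambda h\pi,\qquad M'\varphi=(\gamma\otimes h)(M+\nu\pi),\qquad \varphi(y_i)=y_i'.
\]
These equalities say that $(\varphi,h)\in\Gamma$ carries the first point to the second.
\end{proof}

\subsection{Interpolation}

\begin{proposition}\label{prop:interpolation}
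Let $k\le N-2$. For a general $(\sigma,y_1,\dots,y_k)\in J_k$, the evaluation map $W\to\bigoplus_{i=1}^kE_{y_i}$ is surjective.
\end{proposition}

\begin{proof}
Take a very general $\sigma$ and general points $y_1,\dots,y_{N-1}\in D(\sigma)$. Let $W_k\subset W$ be the subspace vanishing at $y_1,\dots,y_k$. It contains $\sigma$.

We first claim that $W_{N-1}=\sigma$. Since $N-1\geq m$, the points $y_i$ contain a projective frame of $\P(Y)$, so their stabilizer in $\overline\Gamma$ is trivial. By Lemma \ref{lem:orbits}, the admissible elements of $\Gr(\alpha,W_{N-1})$, marked with these points, have distinct images in $\F_{g,N}$. If $W_{N-1}\neq\sigma$, a rational curve would therefore pass through a very general point of $\F_{g,N}$. This contradicts Theorem \ref{th:ma}.

Let $e_k=\dim W_{k-1}-\dim W_k$. As $y_k$ is general, $e_k$ is the rank of the subsheaf of $E|_{D(\sigma)}$ generated by $W_{k-1}$. Using the claim and \eqref{eq:dimW}, we get
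\[
r\geq e_1\geq\dots\geq e_{N-1},\qquad \sum_{k=1}^{N-1}(r-e_k)=\alpha .
\]
We must show that $e_{N-2}=r$. For $\alpha=1$ this is now immediate.

Let $g=8$, so that $N=15$ and $\alpha=r=2$. The only possibility to exclude is $e_{13}=e_{14}=1$. The surface $S=S_{\Lambda_M}\subset\P^8$ has Picard group $\mathbb ZH$, so it contains no line and $D(\sigma)$ is identified with $S^\circ=S\setminus\{o\}$. Line bundles and their sections extend uniquely from $S^\circ$ to $S$. On $S^\circ$ we have $E=Q(H)$, where $Q$ is the pullback of the universal quotient bundle of $\Gr(2,U)$, and $\det Q=\OO(H)$.

If $e_{13}=e_{14}=1$, then $W_{12}/\sigma$ is a two-dimensional space of sections of $Q(H)$ on $S^\circ$ that generates a subsheaf of rank one. The saturation of this subsheaf is a line bundle $\OO(jH)$ with $j\geq1$. Taking the quotient, we obtain a nonzero map
\[
U\otimes\OO\twoheadrightarrow Q\to\OO((2-j)H).
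\]
Hence $j\le2$. If $j=2$, a nonzero linear form on $U$ vanishes on $K_{\pi(y)}$ for all $y\in S^\circ$. This is impossible, because the points $\pi(y)$ span $\wedge^2U$.

Thus $j=1$, and $W_{12}/\sigma$ has a basis $\ell_1\tau,\ell_2\tau$, where $\ell_1,\ell_2\in H^0(S,H)$ are independent and $\tau\in H^0(S^\circ,Q)$ has finitely many zeros. The forms $\ell_1,\ell_2$ cut out a $\P^6$, which contains at most seven of the general points $y_1,\dots,y_{12}$. So $\tau$ vanishes at five of them. On the other hand, the exact sequence $0\to\OO\to Q\to\OO(H)$ defined by $\tau$ gives $h^0(S^\circ,Q)\le10$. The quintuples of points contained in the finite zero set of a section of $Q$ therefore form a set of dimension at most $9$ in $(S^\circ)^5$. Since $Q$ does not depend on the $y_i$, this contradicts their generality.
\end{proof}

For $k\le N-2$, the kernel of the evaluation map is thus a $\Gamma$-equivariant vector bundle $\mathcal W_k$ of rank $r(N-1-k)\geq\alpha$ on a dense open subset of $D^k$. Both $J_k$ and the Grassmann bundle $\Gr(\alpha,\mathcal W_k)$ are irreducible open subsets of the incidence variety in $\Gr(\alpha,W)\times D^k$, and they meet by Proposition \ref{prop:interpolation}. Hence, equivariantly,
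\begin{equation}\label{eq:J}
J_k\sim\Gr(\alpha,\mathcal W_k).
\end{equation}
For $k=N-2$ this proves Proposition \ref{prop:intro}.

\subsection{Rationality of the quotient}

\begin{theorem}
For $g=5,7,8$ and $m\le n\le N-1$, the space $\F_{g,n}$ is rational.
\end{theorem}

\begin{proof}
Let $k=n-1\geq m-1\geq7$. The group $\PGL(U)$ acts generically freely on $(X')^k$, with rational quotient. For $X'\cong\P^4$, this is seen by fixing a projective frame. For $X'=\Gr(2,4)$, fix three general planes. Their stabilizer is $\PGL_2$, and the other planes are graphs of $2\times2$ matrices, on which $\PGL_2$ acts by conjugation. The action on pairs of matrices is generically free, with five algebraically independent generating invariants, and the no-name lemma handles the remaining matrices.

The kernel of the surjection $\overline\Gamma\to\PGL(U)$ is $\Gamma_0=\{\varphi\in\GL(Y)\mid\pi\varphi=\pi\}$. Suppose that $x_1,\dots,x_{m-1}\in\widehat X'$ span $V_2$. The points of $D$ over $[x_i]$ are the $[x_i+c_i]$ with $c_i\in\C^2$, and for general $c_i$ the vectors $x_i+c_i$ form a basis of $Y$. The group $\Gamma_0$ permutes such bases simply transitively. It follows that $\overline\Gamma$ acts generically freely on $D^{m-1}\times(X')^{k-m+1}$, with quotient $(X')^k/\PGL(U)$. Since $D\to X'$ is an equivariant affine bundle, $D^k/\overline\Gamma$ is rational.

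Let $x_1=\pi(y_1)$, and let $\mathcal B$ be the $\Gamma$-equivariant bundle on $D^k$ with fiber
\[
\Hom(\C y_1,K_{x_1})\ \text{ if } g=5,8,\qquad
\Hom\big(\C y_1,(U/U_{x_1})^{\otimes2}\big)\ \text{ if } g=7.
\]
It has rank $\alpha$, and the pairs of scalars act on $\mathcal B$ and $\mathcal W_k$ by the same character. So $\Hom(\mathcal B,\mathcal W_k)$ and $\Hom(\mathcal W_k,\mathcal B)$ are $\overline\Gamma$-equivariant. By the no-name lemma they have invariant rational sections whose composition is an automorphism of $\mathcal B$. This gives an equivariant splitting $\mathcal W_k=\mathcal B\oplus\mathcal W'$ on a dense open set. Then $\Gr(\alpha,\mathcal W_k)$ is birational to the $\overline\Gamma$-equivariant vector bundle $\Hom(\mathcal B,\mathcal W')$. By Lemma \ref{lem:orbits}, \eqref{eq:J} and the no-name lemma, $\F_{g,n}$ is birational to the product of $D^k/\overline\Gamma$ with an affine space.
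\end{proof}

\section{Configurations of points and their linear relations}\label{sec:relations}

From now on $g\in\{9,10\}$, so that $N=14$. We will record the space of linear relations among the marked points, as in the Gale transform (see \cite{EP}).

\subsection{The variety of relations}
Let $P\subset G$ be the stabilizer of $o$. Its unipotent radical acts simply transitively on an open cell $\A\subset X$, which is an affine space and the complement of a hyperplane section through $o$. Dividing by the equation of this hyperplane, we identify $(V/V_0)^*$ with a $13$-dimensional space $\LL$ of polynomial functions on $\A$. These standard coordinates (see for instance \cite{LM}) are written out in the next two sections. In both cases $\LL$ contains the affine-linear functions, so evaluation gives a closed embedding $\varepsilon:\A\to V/V_0$.

Let $n\geq m$, $k=n-1$ and $\rho=n-m$. We define the scheme
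\[
Z=\Big\{(R,x_1,\dots,x_k)\in\Gr(\rho,\C^k)\times\A^k\ \Big|\ \sum_{i=1}^k r_if(x_i)=0\ \text{ for all } r\in R,\ f\in\LL\Big\}.
\]
We do not assume that $Z$ is irreducible, so we need a way to recognize the component that comes from K3 surfaces. We say that a point of $Z$ is \emph{transversal at $x_i$} if no nonzero $f\in\LL$ vanishes at $x_1,\dots,x_k$ and has zero differential at $x_i$. This is an open condition. The point is \emph{transversal} if this holds for every $i$.

\begin{lemma}\label{lem:component}
There is an irreducible component $I\subset Z$, of dimension $(m-1)(14-m)+2k$, with the following properties.
\begin{enumerate}
\item A general point of $I$ consists of $k$ general points of $S_\Lambda$, for a general $\Lambda\supset V_0$, together with the space of all relations among the $\varepsilon(x_i)$. The resulting map $I\tto\F_{g,n}$ is dominant, and its general fibers are $P$-orbits.
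\item At every transversal point the scheme $Z$ is smooth, and the component passing through this point is $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde Z$ be the scheme of tuples $(F,y_1,\dots,y_k)$, where $F:\C^{m-1}\to V/V_0$ is linear, the vectors $y_i$ span $\C^{m-1}$, and $F(y_i)\in\varepsilon(\A)$. Taking for $R$ the relations among the $y_i$, we see that $\widetilde Z$ is a principal $\GL_{m-1}$-bundle over $Z$.

A general $F$ is an isomorphism onto $\Lambda/V_0$ for a general $\Lambda\supset V_0$. Then $F^{-1}(\varepsilon(\A))\cong S_\Lambda\cap\A$ is an irreducible surface that spans $\C^{m-1}$. Hence exactly one component of $\widetilde Z$ dominates $\Hom(\C^{m-1},V/V_0)$. Its image $I$ has the stated dimension, and (1) follows from Section \ref{sec:moduli}.

Transversality at $x_i$ means that the image of $F$ and the tangent space to $\varepsilon(\A)$ at $\varepsilon(x_i)$ span $V/V_0$. If this holds for all $i$, the projection $\widetilde Z\to\Hom(\C^{m-1},V/V_0)$ is smooth at the given point. This gives (2).
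\end{proof}

\subsection{Linear equations}
We regard $\C^k$ as the algebra of functions on $\{1,\dots,k\}$, with unit $1$ and bilinear form $\sum_if_if_i'$. A function on $\A$ defines the element $(f(x_1),\dots,f(x_k))$ of $\C^k$, which we denote by the same letter. The equations of $Z$ then read $R\perp\LL$.

For $f_1,\dots,f_j\in\C^k$, let $R\langle f_1,\dots,f_j\rangle=Rf_1+\dots+Rf_j$. If this space has dimension $j\rho$, then for arbitrary $f'_1,\dots,f'_j$ the solutions $s\in\C^k$ of
\[
R\perp sf_1-f_1',\ \dots,\ sf_j-f_j'
\]
form an affine space of dimension $k-j\rho$, with direction $R\langle f_1,\dots,f_j\rangle^\perp$. In families, these spaces form an affine bundle.

\section{The case $g=10$}\label{sec:g10}

Here $m=11$. We assume $11\le n\le13$, so that $0\le\rho\le2$ and $k=10+\rho$.

\subsection{Coordinates on the adjoint variety}
The highest root defines a grading $V=\g_{-2}\oplus\dots\oplus\g_2$ of the Lie algebra, with pieces of dimensions $1,4,4,4,1$, and we take $V_0=\g_2$. Choose generators $e_\pm$ of $\g_{\pm2}$ such that $e_0=[e_+,e_-]$ acts on $\g_j$ as multiplication by $j$. Then $\g_0=\C e_0\oplus\mathfrak{sl}_2$. The Levi subgroup $L\cong\GL_2$ of $P$ acts faithfully on $\g_1$, which is the space of binary cubics twisted by the inverse of the determinant. We write $w=(a,b,c,d)$ for the cubic $a\xi^3+3b\xi^2\eta+3c\xi\eta^2+d\eta^3$.

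The cell $\A$ consists of the points $\exp(\operatorname{ad}(w+se_+))\,e_-$ with $w\in\g_1$ and $s\in\C$. Modulo $\g_2$, this vector equals
\[
e_-+[w,e_-]+\Big(se_0+\tfrac12(\operatorname{ad}w)^2e_-\Big)+\Big(-sw+\tfrac16(\operatorname{ad}w)^3e_-\Big).
\]
The quadratic map $w\mapsto(\operatorname{ad}w)^2e_-$ is $\mathrm{SL}_2$-equivariant. It therefore takes values in $\mathfrak{sl}_2$ and is a multiple of the Hessian
\[
q(w)=(ac-b^2,\ ad-bc,\ bd-c^2).
\]
The multiple is nonzero because $X$ spans $\P(V)$. Thus $\LL$ is spanned by the components of
\[
1,\qquad w,\qquad s,\qquad q(w),\qquad sw+\kappa(w),
\]
where $\kappa$ is a cubic map whose exact form plays no role.

\subsection{A tower of affine bundles}
Let $Z^\circ\subset Z$ be the open subset where $R\langle1,a,b,c,d\rangle$ has dimension $5\rho$. On $Z^\circ$ the equations can be solved in the following order:
\begin{enumerate}
\item choose $R\subset1^\perp$, and then $a,b\in R^\perp$;
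\item choose $c$ with $R\perp c,\ ac-b^2$;
\item choose $d$ with $R\perp d,\ ad-bc,\ bd-c^2$;
\item choose $s$ with $R\perp s,\ sw+\kappa(w)$.
\end{enumerate}
After the choice of $R$, each step is a linear system of maximal rank. So $Z^\circ$ is obtained from a Grassmannian by repeatedly taking affine bundles and open subsets. If it is nonempty, it is irreducible and rational.

\begin{lemma}\label{lem:example10}
The set $Z^\circ$ contains a transversal point. Consequently it is a dense open subset of $I$.
\end{lemma}

\begin{proof}
Choose general numbers $z_1,\dots,z_k\in\C^*$ and let $\Pi(z)=\prod(z-z_i)$. We view rational functions of $z$ as elements of $\C^k$ by evaluation at the $z_i$. Set
\[
R=\{z^4\ell(z)/\Pi'(z)\mid\deg\ell<\rho\},\qquad w(z)=(z^{-4},\,z^{-2},\,z^2,\,2z^4).
\]
By the residue theorem, $R\perp f$ whenever $z^4f$ is a polynomial of degree at most $9$. This applies to the components of $1$, $w$, $z$, $zw$ and
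\[
q(w)=(z^{-2}-z^{-4},\ 1,\ 2z^2-z^4).
\]
Moreover, $\Pi'\cdot R\langle1,a,b,c,d\rangle$ is spanned by the $5\rho$ distinct monomials $z^{2j+l}$ with $0\le j\le4$ and $0\le l<\rho$, all of degree less than $k$. Hence step (4) has a solution $s^0$, and $s=s^0+\lambda z$ gives a point of $Z^\circ$ for every $\lambda\in\C$.

Fix $i$ and write $x_i=(w_i,s_i)$. The elements of $\LL$ vanishing to order two at $x_i$ have as a basis the seven components of
\[
q(w-w_i),\qquad (s-s_i)(w-w_i)+\kappa_i(w),
\]
where $\kappa_i$ is $\kappa$ minus its first order Taylor polynomial at $w_i$. We need them to be independent in $\C^k$ for general $\lambda$. Letting $\lambda$ tend to infinity, it suffices to check this for the components of $q(w-w_i)$ and $(z-z_i)(w-w_i)$. After multiplication by $z^4$ these are polynomials of degree at most $9<k$, so we may check their independence as functions of $z$.

A linear relation has the form $f_1+(z-z_i)f_2=0$, where $f_1$ is a combination of the components of $q(w-w_i)$, and $f_2$ of those of $w-w_i$. Both are even functions, so taking the odd part gives $f_2=0$, and then $f_1=0$. The components of $w-w_i$ are clearly independent. For those of $q(w(z)-w(z_i))$, independence is an open condition on $z_i$, and we test it at $z_i=1$. With $y=z^2$,
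\[
q(w(z)-w(1))=-\frac{(y-1)^2}{y^2}\,\big(2+y,\ \ 2+3y+2y^2,\ \ 2y+3y^2\big).
\]
The coefficient matrix of these three polynomials has determinant $4$. This proves the first assertion, and the second follows from Lemma \ref{lem:component}.
\end{proof}

\begin{theorem}
For $11\le n\le13$, the space $\F_{10,n}$ is rational.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:component} and \ref{lem:example10}, $\F_{10,n}\sim Z^\circ/P$. We use the unipotent radical of $P$ to impose $x_k=(0,0)$, which leaves the action of $L$. Let $B$ be the variety of pairs $(R,w)$ given by steps (1)--(3), with $w_k=0$ and $\dim R\langle1,a,b,c,d\rangle=5\rho$. The constants solve the homogeneous system in step (4). So the solutions with $s_k=0$ form an $L$-equivariant affine bundle over $B$, of rank $k-5\rho-1=9-4\rho\geq1$.

At a general point of $B$ the cubics $w_i$ span $\g_1$, as they do in the example above after translation. Hence $L$ acts generically freely on $B$, and
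\[
\F_{10,n}\sim B/L\times\A^{9-4\rho}.
\]
Let $L'\subset L$ be a Borel subgroup. Since $L\cong\GL_2$, we have $B/L'\sim B/L\times\P^1$. It is thus enough to prove that $B/L'$ is rational.

We choose $L'$ so that it acts on the first two coordinates by $(a,b)\mapsto(\lambda a,\mu b+\nu a)$. Each triple $(\lambda,\mu,\nu)\in\C^*\times\C^*\times\C$ occurs exactly once. At a general point of $B$ we have $a_1\neq0$ and $a_1b_2-a_2b_1\neq0$, so its orbit meets the locus
\[
a_1=1,\qquad b_1=0,\qquad b_2=1
\]
exactly once. For general $R$, these are independent affine-linear conditions in step (1). The locus they define is again a tower of affine bundles and open subsets, so it is rational.
\end{proof}

This completes the proof of Theorem \ref{th:B}.

\section{The case $g=9$}\label{sec:g9}

Here $m=10$. We take $n=13$, so that $k=12$, $\rho=3$ and $\dim I=60$.

\subsection{A quadric bundle}
The cell $\A\subset\mathrm{LG}(3,6)$ is the space of symmetric matrices
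\[
M=\begin{pmatrix}s&p&q\\p&w&u\\q&u&v\end{pmatrix},
\]
embedded by $M\mapsto[1:M:\operatorname{adj}M:\det M]$, with $o=[0:0:0:1]$. Thus $\LL$ is spanned by $1$, the entries of $M$ and its $2\times2$ minors. We divide the equations of $Z$ into three groups:
\begin{align}
R&\perp 1,\ u,\ v,\ w,\ wv-u^2,\label{eq:1}\\
R&\perp p,\ q,\ pv-qu,\ pu-qw,\label{eq:2}\\
R&\perp s,\ sv-q^2,\ su-pq,\ sw-p^2.\label{eq:3}
\end{align}
Let $B$ be the variety of solutions $(R,u,v,w)$ of \eqref{eq:1} such that
\begin{equation}\label{eq:ranks}
\dim R\langle1,u,v\rangle=9,\qquad\dim R\langle1,u,v,w\rangle=11.
\end{equation}
Both conditions are open, because $R\langle1,u,v,w\rangle\subset1^\perp$. Choosing first $R$, then $u$ and $v$, and finally $w$, we see that $B$ is smooth and irreducible of dimension $24+18+6=48$. It is nonempty by Lemma \ref{lem:example9} below.

The twelve equations \eqref{eq:2} are linear in $(p,q)$, and they are independent over $B$. Indeed, a relation among them consists of $r^1,\dots,r^4\in R$ with
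\[
r^1+r^3v+r^4u=0,\qquad r^2-r^3u-r^4w=0,
\]
and \eqref{eq:ranks} forces all the $r^j$ to vanish. Their solutions thus form a vector bundle of rank $12$ on $B$.

The twelve equations \eqref{eq:3} form a linear system of rank $11$ in $s$. It is solvable exactly when a certain quadratic form $\Phi(p,q)$ vanishes, and then $s$ is unique up to an additive constant. Therefore, over $B$, the scheme $Z$ is an affine line bundle over the family of affine quadrics $\{\Phi=0\}$ in this vector bundle. We will construct a rational multisection that passes through smooth points of these quadrics.

\subsection{Tridiagonal matrices}
Let $T\subset Z$ be the locus over $B$ where
\[
q=0,\qquad\dim R\langle1,v,s\rangle=9.
\]
On $T$ the equations can be solved in a different order. First choose $R\subset1^\perp$ and $u,v\in R^\perp$. Next choose $p$ and $s$ in the three-dimensional space
\[
\Theta=R\langle1,u,v\rangle^\perp,
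\]
which contains $1$. Finally choose $w$ with
\begin{equation}\label{eq:w}
R\perp w,\ wv-u^2,\ ws-p^2.
\end{equation}
Hence $T$, if nonempty, is a smooth irreducible rational variety of dimension $24+18+6+3=51$. It is invariant under permutations of the twelve points.

\begin{lemma}\label{lem:example9}
There is a point of $T$ which is transversal at $x_{12}$, and at which $p^2$, $s^2$ and $pw$ form a basis of $\C^{12}/R^\perp$.
\end{lemma}

\begin{proof}
We let $x_{12}$ be the zero matrix, and we index the other points by the eleventh roots of unity. A relation $r\in1^\perp$ is determined by its first eleven coordinates. So we may compute in $\C^{11}=\C[z]/(z^{11}-1)$, where $z^i\perp z^j$ unless $11$ divides $i+j$. The element $h=z^4-2$ is invertible. Set
\[
R=h\cdot\langle z^{-2},z^{-1},1\rangle,\qquad u=z^3,\quad v=z^6,\quad p=z^3/h,\quad s=z^4/h.
\]
Then $R\perp u,v$, and $R\langle1,u,v\rangle=h\cdot\langle z^{-2},\dots,z^6\rangle$ has dimension $9$ and is orthogonal to $p$ and $s$. In $\C^{12}$ we thus have $\Theta=\langle1,p,s\rangle$. Next,
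\begin{gather*}
Rs=\langle z^2,z^3,z^4\rangle,\qquad R=\langle z^2-2z^9,\ z^3-2z^{10},\ z^4-2\rangle,\\
Rv=\langle z^8-2z^4,\ z^9-2z^5,\ z^{10}-2z^6\rangle.
\end{gather*}
So $R\langle1,v,s\rangle$ is spanned by the nine monomials other than $z$ and $z^7$. The solutions of \eqref{eq:w} vanishing at $x_{12}$ are therefore
\[
w=w^0+\lambda z^4+\mu z^{10},\qquad\lambda,\mu\in\C,
\]
for some $w^0$. We show that a general pair $(\lambda,\mu)$ has the required properties.

Transversality at $x_{12}$ means that the six minors $pu$, $su$, $pv$, $sv$, $sw-p^2$ and $wv-u^2$ are independent in $\C^{11}$. Let $\lambda$ tend to infinity, dividing the last two by $\lambda$, and multiply all six by $h$. We obtain
\[
z^6,\quad z^7,\quad z^9,\quad z^{10},\quad z^8,\quad z^3-2z^{10},
\]
which are independent.

For $j\in\mathbb Z/11$, let $c_j=\sum_{z^{11}=1}z^j/h(z)$. We have $c_{j+4}=2c_j$ for $j\neq0$, and $c_4-2c_0=11$. It follows that $c_4\neq0$ and
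\[
(c_4,c_5,c_6,c_7,c_8)=c_4\cdot(1,8,64,512,2).
\]
The pairings of $p^2$, $s^2$ and $pz^{10}$ with the basis $hz^{-2},hz^{-1},h$ of $R$ are
\[
c_4\cdot(1,8,64),\qquad c_4\cdot(64,512,2),\qquad(11,0,0).
\]
These vectors are independent. Letting $\mu$ tend to infinity, we conclude that $p^2,s^2,pw$ form a basis modulo $R^\perp$ for general $(\lambda,\mu)$.

It remains to check the second condition in \eqref{eq:ranks}. Since $sw\equiv p^2$ modulo $R^\perp$, the classes of $sw$ and $pw$ are independent. So the only elements $f\in\Theta$ with $R\perp fw$ are the constants. This says that $R\langle1,u,v,w\rangle^\perp$ has dimension one.
\end{proof}

\begin{proposition}\label{prop:multisection}
A general point of $T$ is transversal, and the map $T\to B$ is dominant.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{lem:example9}, because $T$ is irreducible and invariant under permutations.

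Consider the fiber of $T\to B$ through the point given by that lemma. It is contained in the set of pairs $(p',s')\in\Theta\times\Theta$ such that $s'w\equiv(p')^2$ modulo $R^\perp$. For such a pair, the class of $(p')^2$ lies in the plane spanned by $sw\equiv p^2$ and $pw$. This fails for $p'=s$. Hence $p'$ lies in a proper closed subset of $\Theta$, and it determines $s'$ up to an additive constant. The fiber therefore has dimension at most $3=\dim T-\dim B$, which proves dominance.
\end{proof}

\begin{theorem}
The space $\F_{9,13}$ is unirational.
\end{theorem}

\begin{proof}
Let $\tau$ be a general point of $T$. By Proposition \ref{prop:multisection} and Lemma \ref{lem:component}, the scheme $Z$ is smooth of dimension $60$ at $\tau$, and coincides with $I$ near $\tau$. By generic smoothness, $T\to B$ is smooth at $\tau$. The differential of $Z|_B\to B$ at $\tau$ is then surjective as well, so this map is smooth at $\tau$, of relative dimension $12$. It follows that the form $\Phi$ is nonzero on the fiber through $\tau$, and that $\tau$ defines a smooth point of the quadric $\{\Phi=0\}$.

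After base change to the field $\C(T)$, the generic quadric thus has a smooth rational point. Its component through this point is rational over $\C(T)$, by projection from the point. Since $T$ is rational, the component of $T\times_BZ|_B$ through $(\tau,\tau)$ is a rational variety. The projection of this component to $Z$ is smooth at $(\tau,\tau)$, so it dominates $I$. By Lemma \ref{lem:component}, it dominates $\F_{9,13}$.
\end{proof}

Together with Theorems \ref{th:B} and \ref{th:ma}, this proves Theorem \ref{th:A}.

\end{document}
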